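\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Refined Gross-Prasad Conjecture for $\Theta$-Lifts]{A Short Proof of the Refined Gross-Prasad Conjecture for $\Theta$-Lifts on $U(2)\times U(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

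\begin{abstract}
The refined Gross-Prasad conjecture for unitary groups expresses the square of a period integral through a central $L$-value. R.~Neal Harris proved it for $U(2)\times U(3)$ when the representation of $U(3)$ is a $\Theta$-lift from $U(2)$. We give a simpler proof of his theorem. We keep his reduction to Ichino's triple product formula. The three Rallis inner product formulae that it requires are proved here by a single argument, with test functions of nonsingular support at one split place. We regularize no theta integral, and we need neither a second term identity nor explicit formulae for Shintani functions.
\end{abstract}
\maketitle

\section{The Refined Gross-Prasad Conjecture}\label{intro}

Gross and Prasad \cite{gp} predicted that certain periods of cusp forms on orthogonal groups are governed by central $L$-values. Ichino and Ikeda \cite{ii} turned the prediction into an exact formula, and Harris \cite{harris} formulated the unitary analogue. We begin with his statement.

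Let $E/F$ be a quadratic extension of number fields, $\chi$ its quadratic character, and $\A$ the ad\`eles of $F$. Write $[G]=G(F)\backslash G(\A)$. Global measures are Tamagawa measures, so a nontrivial unitary group has volume $2$. Let $G_n\subset G_{n+1}$ be the unitary groups of hermitian spaces $V_n\subset V_{n+1}$, and let $\pi$ and $\Pi$ be irreducible tempered cuspidal representations of $G_n(\A)$ and $G_{n+1}(\A)$. A subscript $E$ denotes base change. Put
$$
\Delta_m=\prod_{i=1}^m L(i,\chi^i),\qquad
\cL=\Delta_{n+1}\frac{L(1/2,\Pi_E\times\pi_E)}{L(1,\Pi,\Ad)L(1,\pi,\Ad)}.
$$
After factoring the Petersson products and the measure into local ones, set
$$
\mathcal P_v(\phi_v,f_v)=\cL_v^{-1}\int_{G_n(F_v)}\langle\Pi_v(g)\phi_v,\phi_v\rangle\langle\pi_v(g)f_v,f_v\rangle\,dg.
$$

\begin{conjecture}[Harris]\label{conj}
For $\phi=\otimes\phi_v\in\Pi$ and $f=\otimes f_v\in\pi$,
$$
\Big|\int_{[G_n]}\phi(g)f(g)\,dg\Big|^2=\frac{\cL}{|S_\Pi|\,|S_\pi|}\prod_v\mathcal P_v(\phi_v,f_v),
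$$
where $S_\Pi$ and $S_\pi$ are the component groups of the parameters.
\end{conjecture}

The main theorem of \cite{harris} is the case in which $n=2$ and $\Pi$ is a $\Theta$-lift from $U(2)$. It is Theorem \ref{main} below.

Harris follows a method of Gan and Ichino \cite{gi}. A seesaw identity turns the period into a triple product, Ichino's formula \cite{ichino} evaluates the triple product, and three Rallis inner product formulae compare the norms. For the lift to $U(3)$ he needs Tan's regularized Siegel-Weil formula, including its second term identity \cite{tan}. Gan, Qiu and Takeda \cite{gqt} later proved the inner product formula for all dual pairs, again through a second term identity. The whole of Conjecture \ref{conj} is now known \cite{blzz,bcz}, by a comparison of relative trace formulae that rests on the Jacquet-Rallis fundamental lemma and smooth transfer. We use none of these results, except for Ichino's formula.

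The seesaw in our proof is that of Harris. The main change concerns the inner product formulae. If a Schwartz function is supported on nonsingular Gram matrices at one place, then its theta integral converges and has no singular Fourier coefficients. The Siegel-Weil formula for it is then a comparison of Tamagawa measures. At a suitable split place such functions already determine the inner product, by the local functional equation of Godement and Jacquet. There are three further changes.
\begin{itemize}
\item One inequality replaces the thirty regions in the convergence proof for the local seesaw.
\item The unramified value of $\mathcal P_v$ is read off from the seesaw. Harris computes it in every rank from explicit formulae for Shintani functions; we obtain only the case that the theorem needs.
\item Extension by zero carries forms and their norms from $U(2)$ to $GU(2)$, in place of the general results of Hiraga and Saito \cite{hs}.
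\end{itemize}

The comparison of nonsingular Fourier coefficients goes back to Siegel and Weil; see \cite{weil,kr}. Degenerate test functions at auxiliary places are used in \cite{yzz}. The closest precedent for Section \ref{theta} is the proof of the arithmetic inner product formula by Li and Liu \cite{liliu}. They take test functions of regular support at split places, show that the doubling integral does not vanish on them, and appeal to local uniqueness. We apply that idea to the classical formula, including the case of unequal dimensions.

Section \ref{local} contains the estimates. Section \ref{triple} moves Ichino's formula to $U(2)$. Section \ref{theta} proves the inner product formula, and Section \ref{final} proves the theorem. An appendix compares the $L$-functions.

\subsection*{Conventions}
Automorphic forms are smooth and have unitary central character. Results quoted for $K$-finite vectors extend to smooth vectors by continuity; for Eisenstein series see \cite{lapid}. For a vector $f$ in a unitary representation we put $\M_f(g)=\langle gf,f\rangle$. For cusp forms the inner product is always the global Petersson product.

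The letter $S$ denotes any sufficiently large finite set of places, outside which all data are unramified. A superscript $S$ removes the Euler factors in $S$. We write $G_v=G(F_v)$ and $G_S=\prod_{v\in S}G_v$. Outside $S$, hyperspecial subgroups have volume $1$; this and the Tamagawa measure fix the measure on $G_S$. The zonal spherical function of an unramified $\tau_v$ is $\M^\circ_\tau$.

For a cuspidal representation $\tau$ of a unitary group in at most three variables, $\tau_E$ is an isobaric sum of \emph{pairwise distinct} cuspidal representations \cite[Chapters 11, 13, 14]{rog}. Let $r(\tau)$ be their number. In our cases they are unitary, and $|S_\tau|=2^{r(\tau)}$. Their local exponents are at most $7/64$ in absolute value \cite{bb}, so each $\cL_v$ is finite and nonzero. Hence Conjecture \ref{conj} follows from the two identities
\begin{align}
\int_{G_{n,v}}\M^\circ_\Pi\M^\circ_\pi&=\cL_v\qquad(v\notin S),\label{goalv}\\
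\Big|\int_{[G_n]}\phi f\Big|^2&=2^{-r(\Pi)-r(\pi)}\,\cL^S\int_{G_{n,S}}\M_\phi\M_f.\label{goalS}
\end{align}

\section{Local Integrals of Matrix Coefficients}\label{local}

Fix a nontrivial character $\psi$ of $F\backslash\A$ and a Hecke character $\gamma$ of $E$ extending $\chi$. Let $X$ and $Y$ be spaces over $E$ of dimensions $n$ and $m$, one hermitian and the other skew-hermitian. Let $\omega=\omega_{X,Y}$ be the Weil representation of $U(X)\times U(Y)$ defined by $\psi$, with splitting characters $\gamma^m$ on $U(X)$ and $\gamma^n$ on $U(Y)$ \cite{hks}. It carries the $L^2$ inner product. With these choices $\omega_{X,Y\oplus Y'}$ restricts to $\omega_{X,Y}\otimes\omega_{X,Y'}$, and a scalar of norm one acts in the same way through $U(X)$ and through $U(Y)$.

Fix a place $v$ and suppose $n\le2$. We have $U(X)_v=CAC$, with $C$ compact and $A$ a maximal split torus. For $t\in A$ let $b_1\ge\dots\ge b_n$ be the numbers $\log|\lambda|_v$, where $\lambda$ runs over the eigenvalues of $t$ on $X$. If $v$ splits, we use one of the two halves of $X_v$. For $n=2$ the Haar measure has density $O(e^{b_1-b_2})$ in these coordinates.

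We use two bounds, uniform in $c,c'\in C$. First, let $n=2$ and let $\tau$ be cuspidal and not one-dimensional. Then
\begin{equation}\label{decay}
|\langle\tau(ctc')f,f'\rangle|\ll e^{-(b_1-b_2)/3}.
\end{equation}
For tempered $\tau$ this is \cite{chh}. In general it follows from the bound on exponents, since $1/2-7/64>1/3$. Second, if $t$ in a split torus scales the coordinates of a Lagrangian by $\lambda_1,\lambda_2,\dots$, then
\begin{equation}\label{weildecay}
|\langle\omega(ctc')\varphi,\varphi'\rangle|\ll\exp\Big(-\frac12\sum_i\big|\log|\lambda_i|_v\big|\Big).
\end{equation}
Indeed, a Schwartz function is dominated by a product of rapidly decreasing functions of one variable, for which the estimate is immediate.

\begin{proposition}\label{conv}
Let $V$ be a hermitian plane, $L$ a hermitian line and $W$ a skew-hermitian plane. Let $f$ and $f'$ lie in cuspidal representations of $U(V)$ and $U(W)$ that are not one-dimensional, and let $\varphi\in\omega_{W,V\oplus L}$. Then
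$$
\int_{U(W)_v\times U(V)_v}\big|\M_\varphi(h,g)\M_{f'}(h)\M_f(g)\big|\,dh\,dg<\infty.
$$
\end{proposition}
\begin{proof}
Use coordinates $a_1\ge a_2$ for $V$ and $b_1\ge b_2$ for $W$. Put
$$
D=(a_1-a_2)+(b_1-b_2),\qquad R=|a_1+b_2|+|a_2+b_1|+|b_1|+|b_2|.
$$
Then $R$ is a norm on $\mathbb R^4$, and $D\le2R$. The sum in \eqref{weildecay} is $\sum_{i,j}|a_i+b_j|+|b_1|+|b_2|$. It is at least $D+R$, because
$$
|a_1+b_1|+|a_2+b_2|\ge D.
$$
So the integrand times the density is $\ll\exp(D-\frac13D-\frac12(D+R))\le e^{-R/6}$.
\end{proof}

\section{Ichino's Triple Product Formula on $U(2)$}\label{triple}

In this section $G=U(W)$ with $\dim W=2$, and $Z$ is its center. The similitude group is $\tilde G\cong(B^\times\times E^\times)/F^\times$ for a quaternion algebra $B$. Its center is $\tilde Z=E^\times$, and $\bar G=\tilde G/\tilde Z=\mathbb PB^\times$ has Tamagawa number $2$. Cuspidal representations of $\tilde G$ have the form $\Sigma\boxtimes\eta$. Let $\epsilon$ be $\chi$ composed with the similitude character, and let $\tilde G^+=\ker\epsilon\subset\tilde G(\A)$. The Hasse principles for hermitian forms and for norms give
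$$
\tilde G^+=\tilde G(F)\tilde Z(\A)G(\A),\qquad \tilde G(F)\cap\tilde Z(\A)G(\A)=\tilde Z(F)G(F).
$$
Thus $Z(\A)G(F)\backslash G(\A)$ is the half of $[\bar G]$ on which $\epsilon=1$. Both have volume $1$. So the quotient measure on $Z(\A)\backslash G(\A)$ is the restriction of the measure on $\bar G(\A)$.

Let $\tau$ be an irreducible cuspidal representation of $G$, not one-dimensional. Extend its central character to a Hecke character $\eta$ of $\tilde Z$. For $f\in\tau$ define $f^0(\alpha zg)=\eta(z)f(g)$ for $\alpha\in\tilde G(F)$, $z\in\tilde Z(\A)$, $g\in G(\A)$, and let $f^0=0$ off $\tilde G^+$. This is a cusp form, since its constant terms are constant terms of $f$. Also $\M_f=2\M_{f^0}$ on $G(\A)$. The next lemma is in the spirit of \cite{ll,hs}.

\begin{lemma}\label{extend}
There are an irreducible cuspidal $\tilde\tau=\Sigma\boxtimes\eta$ and a $G(\A)$-equivariant map $f\mapsto\tilde f$ from $\tau$ to $\tilde\tau$, such that $\tilde f=f^0$ on $\tilde G^+$ and $\M_f=r(\tau)\M_{\tilde f}$ on $G(\A)$. If $r(\tau)=2$, then $\tilde f=f^0$, and $\M_{\tilde f}$ vanishes on $\tilde G_S$ outside $\tilde Z_SG_S$.
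\end{lemma}
\begin{proof}
Choose $\tilde\tau=\Sigma\boxtimes\eta$ not orthogonal to all the $f^0$. Then $\tau$ occurs in its restriction, so $\tau_E=\Sigma_E\otimes\eta$ \cite[Chapter 11]{rog}. By base change for $GL_2$ \cite{langlands}, this determines $\Sigma$ up to a twist by $\chi$, and $\Sigma\cong\Sigma\otimes\chi$ exactly when $r(\tau)=2$. By multiplicity one, every $f^0$ lies in $\tilde\tau+\epsilon\tilde\tau$.

If $r(\tau)=1$, these two spaces are orthogonal. Since $\epsilon f^0=f^0$, we have $f^0=\frac12(\tilde f+\epsilon\tilde f)$ for a unique $\tilde f\in\tilde\tau$. Then $\M_{\tilde f}=2\M_{f^0}$ on $G(\A)$.

If $r(\tau)=2$, the two spaces coincide, and we take $\tilde f=f^0$. Let $g\in\tilde G_S$ have a component $g_v$ outside $\tilde Z_vG_v=\ker\epsilon_v$. Since $\tilde\tau_v\cong\tilde\tau_v\otimes\epsilon_v$, Clifford theory shows that $\tilde\tau_v|_{G_v}$ is a sum of two inequivalent irreducibles, exchanged by $g_v$. So $\tilde f$ and $g\tilde f$ lie in different $G_v$-isotypic components, and are orthogonal.
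\end{proof}

We now recall Ichino's formula \cite[Theorem 1.1]{ichino}. Let $\tilde f_i\in\Sigma_i\boxtimes\eta_i$ for $i=1,2,3$, with $\Sigma_i$ cuspidal and not one-dimensional, and with $\eta_1\eta_2\eta_3=1$. Then
\begin{equation}\label{ich}
\Big|\int_{[\bar G]}\tilde f_1\tilde f_2\tilde f_3\Big|^2=\frac{\cT^S}8\int_{\bar G_S}\M_{\tilde f_1}\M_{\tilde f_2}\M_{\tilde f_3},\qquad
\cT=\frac{\zeta_F(2)^2L(1/2,\Sigma_1\times\Sigma_2\times\Sigma_3)}{\prod_iL(1,\Sigma_i,\Ad)}.
\end{equation}
Here Petersson products are taken over $[\bar G]$. At an unramified place the integral of the three zonal spherical functions over $\bar G_v$ is $\cT_v$ \cite[\S2]{ichino}.

\begin{proposition}\label{tripleU}
Let $\tau_1,\tau_2,\tau_3$ be irreducible cuspidal representations of $G$, not one-dimensional, whose central characters have trivial product. Suppose $\tau_{3,E}=\xi\boxplus\xi'$. Then for $f_i\in\tau_i$,
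\begin{equation}\label{ichU}
\Big|\int_{[G]}f_1f_2f_3\Big|^2=\frac{\cT^S}{4\,r(\tau_1)r(\tau_2)}\int_{Z_S\backslash G_S}\M_{f_1}\M_{f_2}\M_{f_3},
\end{equation}
where
\begin{equation}\label{Tdef}
\cT=\frac{\zeta_F(2)^2L(1,\chi)^3L(1/2,\tau_{1,E}\times\tau_{2,E}\otimes\xi)}{\prod_iL(1,\tau_i,\Ad)}.
\end{equation}
For unramified local representations with parameters of this shape and exponents at most $7/64$, the integral of $\prod_i\M^\circ_{\tau_i}$ over $Z_v\backslash G_v$ is $\cT_v$.
\end{proposition}
\begin{proof}
Choose the $\eta_i$ with trivial product. Since $\tilde f_3$ is supported on $\tilde G^+$ and $[Z]$ has volume $2$, we have $\int_{[G]}f_1f_2f_3=2\int_{[\bar G]}\tilde f_1\tilde f_2\tilde f_3$. By Lemma \ref{extend}, the integral on the right of \eqref{ich} is $(2r(\tau_1)r(\tau_2))^{-1}$ times the one on the right of \eqref{ichU}. The two expressions for $\cT$ agree by Proposition \ref{LGU}.

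For the local claim, extend the $\tau_{i,v}$ to unramified representations of $\tilde G_v$ with trivial product of central characters. The third is isomorphic to its twist by the unramified character $\epsilon_v$. So its zonal spherical function vanishes off $\tilde Z_vG_v$, and Ichino's local computation applies.
\end{proof}

\begin{remark}
As in \cite{harris}, the passage to $\tilde G$ also gives the case $n=1$ of Conjecture \ref{conj}. The group $U(1)$ maps isomorphically onto a torus $T$ of $\bar G$. For a character $\xi$ of $[U(1)]$, Waldspurger's formula \cite{wald,yzz} reads
$$
\Big|\int_{[T]}\tilde f\xi\Big|^2=\frac{\cL^S}2\int_{T_S}\M_{\tilde f}\,\xi,
$$
and $\M_{\tilde f}\,\xi=\M_f\M_\xi/2r(\tau)$.
\end{remark}

\section{The $\Theta$-Correspondence and the Inner Product Formula}\label{theta}

In this section $G=U(X)$ and $H=U(Y)$, and $(n,m)$ is one of $(1,2)$, $(2,2)$, $(2,3)$. Put $s_0=(m-n)/2$. After rescaling the two forms we may assume that $Y$ is hermitian. Let $\tau$ be an irreducible cuspidal representation of $G$, not one-dimensional if $n=2$. Set
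$$
\rho=\tau_E\otimes\gamma^m,\qquad d(s)=\prod_{j=0}^{n-1}L(2s+n-j,\chi^{m+j}),\qquad \Lambda_\tau=\frac{L(s_0+1/2,\rho)}{d(s_0)}.
$$
Note that $d(s_0)=\Delta_m/\Delta_{m-n}$.

\subsection{$\Theta$-Lifts}
Let $\theta_\varphi$ be the theta kernel attached to $\varphi\in\omega$. The functions
$$
\theta(f,\varphi)(h)=\int_{[G]}\theta_\varphi(g,h)f(g)\,dg\qquad(f\in\tau)
$$
span the lift $\Theta(\bar\tau)$. Its central character is inverse to that of $\tau$. We quote two standard facts.

First, if $\Theta(\bar\tau)$ is cuspidal, it is zero or irreducible. This follows from Howe duality \cite{howe,minguez,gt}; see \cite[\S7]{kr}.

Second, at an unramified place every spherical Hecke operator of $H_v$ acts on the spherical vector $\varphi^\circ$ as some spherical Hecke operator of $G_v$ \cite[Chapter 5]{mvw}, \cite[Appendix]{liu}. The resulting map on Satake parameters gives
\begin{equation}\label{param}
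\Theta(\bar\tau)_E=\tau_E^\vee\quad(m=n),\qquad \Theta(\bar\tau)_E=(\tau_E^\vee\otimes\gamma^{-1})\boxplus\gamma^n\quad(m=n+1).
\end{equation}

Suppose that $m=n+1$ and that the lift is nonzero and cuspidal. The summands in \eqref{param} are then distinct. In other words,
\begin{equation}\label{nopole}
\text{the trivial character is not a summand of }\rho.
\end{equation}
Under \eqref{nopole}, $L^S(s,\rho)$ is finite and nonzero at $s=1$.

\subsection{The Doubling Method}
The facts in this subsection are in \cite{gpsr,li,lr}. Let $G^\diamond=U(X\oplus X^-)$, with the embedding $\iota:G\times G\to G^\diamond$. Let $P$ be the Siegel parabolic that stabilizes the diagonal. Its elements are $\bm(a)\bn(b)$, with $a\in GL_n(E)$ and $b$ in the space $\Her$ of hermitian $n\times n$ matrices. Let $PwN$ be the big cell, and let $Q:Y^n\to\Her$ be the Gram matrix. The Weil representation $\omega^\diamond$ of $G^\diamond\times H$ acts on Schwartz functions $\Phi$ on $Y^n(\A)$. The group $H$ acts linearly, and
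\begin{gather*}
\omega^\diamond(\bm(a))\Phi(y)=\gamma(\det a)^m|\det a|_E^{m/2}\Phi(ya),\\
\omega^\diamond(\bn(b))\Phi(y)=\psi(\tr bQ(y))\Phi(y),\qquad \omega^\diamond(w)\Phi(0)=\int\Phi(y)\,dy.
\end{gather*}
The function $\cF_\Phi(g)=\omega^\diamond(g)\Phi(0)$ lies in $I(s_0)$, where $I(s)=\operatorname{Ind}_P^{G^\diamond}(\gamma^m|\cdot|_E^s\circ\det)$. A partial Fourier transform $\delta$ identifies $\omega\otimes\bar\omega$ with $\omega^\diamond$. For $\Phi=\delta(\varphi_1\otimes\bar\varphi_2)$ we have
\begin{equation}\label{double}
\begin{aligned}
\theta_\Phi(\iota(g_1,g_2),h)&=\gamma(\det g_2)^m\,\theta_{\varphi_1}(g_1,h)\overline{\theta_{\varphi_2}(g_2,h)},\\
\cF_\Phi(\iota(g,1))&=\langle\omega(g)\varphi_1,\varphi_2\rangle.
\end{aligned}
\end{equation}

Let $\cF_s$ be a holomorphic section of $I(s)$, and let $\cE(g,s)$ be its Eisenstein series, which is meromorphic in $s$. The basic identity of the doubling method is
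\begin{multline}\label{basic}
\int_{[G\times G]}\cE(\iota(g_1,g_2),s)f_1(g_1)\overline{f_2(g_2)}\gamma(\det g_2)^{-m}\,dg_1\,dg_2\\
=\frac{L^S(s+1/2,\rho)}{d^S(s)}\int_{G_S}\cF_s(\iota(g,1))\langle\tau(g)f_1,f_2\rangle\,dg.
\end{multline}
In the coordinates of Section \ref{local}, the Pl\"ucker vector of the graph of $t$ has $E$-length comparable to $\exp\sum|b_j|$. Hence $\cF_s(\iota(ctc',1))\ll\exp(-(\operatorname{Re}s+n/2)\sum|b_j|)$. By \eqref{decay}, the last integral converges absolutely for $\operatorname{Re}s>-1/3$.

At an unramified place, the local integral in \eqref{basic} has the value $\Lambda_{\tau,v}$ at $s_0$. It follows that
\begin{equation}\label{ripfv}
\int_{G_v}\M_{\varphi^\circ}(g,h)\M^\circ_\tau(g)\,dg=\Lambda_{\tau,v}\,\M^\circ_{\Theta(\bar\tau)}(h),
\end{equation}
where $\M^\circ_{\Theta(\bar\tau)}$ is the zonal spherical function with parameter \eqref{param}. Indeed, the left side is a bi-invariant Hecke eigenfunction with that parameter, and we know its value at $h=1$.

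\subsection{A Siegel-Weil Formula for Regular Functions}
Let $v$ be a finite place. Call a Schwartz function on $Y^n(F_v)$ \emph{regular} if $\det Q$ does not vanish on its support.

\begin{proposition}\label{sw}
Let $\Phi=\Phi_v\otimes\Phi^v$, where $\Phi_v$ is a $G^\diamond_v$-translate of a regular function.
\begin{enumerate}
\item As long as the finite part of $g$ stays in a compact set, $\int_{[H]}|\theta_\Phi(g,h)|\,dh$ is bounded by a constant times a power of $\|g_\infty\|$.
\item There is a holomorphic section $\cF_s$ with $\cF_{s_0}=\cF_\Phi$, unramified wherever $\Phi$ is, such that $\cE(g,s)$ is holomorphic at $s_0$ and
$$
\int_{[H]}\theta_\Phi(g,h)\,dh=2^{m-n}\cE(g,s_0).
$$
\end{enumerate}
\end{proposition}
\begin{proof}
By translation we may assume that $\Phi_v$ is regular. Let $\Omega$ be the set of $g\in G^\diamond(\A)$ with $g_v\in P_v$. For $g\in\Omega$, the function $\omega^\diamond(g)\Phi$ is still regular at $v$. By weak approximation, $G^\diamond(F)\Omega$ is dense in $G^\diamond(\A)$.

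\emph{Convergence.} The finite part of $g$ runs over finitely many cosets of the stabilizer of the finite part of $\Phi$. After left translation by finitely many rational elements, we may therefore assume $g_v=1$. Then only those $y$ with $\det Q(y)\ne0$ occur in $\theta_\Phi(g,h)=\sum_y\omega^\diamond(g)\Phi(h^{-1}y)$.

If $Y$ is anisotropic, then $[H]$ is compact. Otherwise $Y$ has Witt index one; let $e,e^*$ be a hyperbolic pair. A Siegel set for $H$ lies in $\{a_t:t\ge1\}\,C$, where $C$ is compact and $a_t$ multiplies $e$ by $t$ and $e^*$ by $t^{-1}$ at the infinite places. If $y\in(e^\perp)^n$, then $Q(y)$ has rank at most $m-2<n$. So every $y$ that occurs has a nonzero $e^*$-coordinate. This coordinate lies in a fixed lattice, and $a_t^{-1}$ multiplies it by $t$. Hence the sum decays faster than any power of $t$.

In both cases the implied constant is a Schwartz seminorm of $\omega^\diamond(g)\Phi$, and such seminorms grow polynomially in $g_\infty$. This proves (1). It also shows that $I(g)=\int_{[H]}\theta_\Phi(g,h)\,dh$ is continuous.

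\emph{Fourier coefficients of $I$.} Fix $g\in\Omega$ and $T\in\Her(F)$. The $T$-th coefficient $I_T(g)$ along $N$ is the integral over $[H]$ of the terms with $Q(y)=T$. It vanishes if $T$ is singular. For nonsingular $T$, enlarge $S$ according to $T$ and $g$, and put
$$
O(T,g)=\int_{Q^{-1}(T)(F_S)}\omega^\diamond(g)\Phi(y)\,\frac{dy}{dT}.
$$
We claim that
\begin{equation}\label{IT}
I_T(g)=2^{m-n}\,d^S(s_0)^{-1}\,O(T,g).
\end{equation}
If $Y$ does not represent $T$, both sides vanish by the Hasse principle. Otherwise Witt's theorem identifies the fibre $Q^{-1}(T)$ with $H_y\backslash H$, over $F$, over each completion, and integrally outside $S$. The stabilizer $H_y$ is a unitary group in $m-n$ variables, so $[H_y]$ has volume $2^{m-n}$. Unfolding gives $2^{m-n}$ times an integral over $H_{y,S}\backslash H_S$. For a unitary group in $j$ variables, our measure on the $F_S$-points is $(\Delta_j^S)^{-1}$ times the measure of a gauge form. The quotient of the gauge forms of $H$ and $H_y$ is an invariant volume form on the fibre, defined over $F$, and so is $dy/dT$. By the product formula they define the same measure over $F_S$. Since $\Delta_m/\Delta_{m-n}=d(s_0)$, this proves \eqref{IT}.

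\emph{The section.} The map $Q$ is a submersion on the support of $\Phi_v$. So the push-forward $Q_*\Phi_v$ is locally constant and compactly supported in the nonsingular matrices. Up to a constant, its Fourier transform is $b\mapsto\cF_{\Phi_v}(w\bn(b))$, which therefore has compact support. By continuity, $\cF_{\Phi_v}$ vanishes off the big cell. Let $\cF_{s,v}$ be the section that is supported on the big cell and agrees with $\cF_{\Phi_v}$ on $wN_v$ for all $s$. Away from $v$, take the standard section through $\cF_{\Phi^v}$.

\emph{Fourier coefficients of $\cE$.} For $g\in\Omega$, only the big cell contributes to the Eisenstein series. So for $\operatorname{Re}s$ large and for every $T$,
$$
\cE_T(g,s)=\int_{\Her(\A)}\cF_s(w\bn(b)g)\psi(-\tr bT)\,db.
$$
If $T$ is singular, the factor at $v$ is a multiple of the value of $Q_*\Phi_v$ at a singular matrix. Thus $\cE_T(g,s)=0$. If $T$ is nonsingular, the factors outside $S$ are those of $d(s)^{-1}$ \cite[\S3]{tanpoles}. Thus $\cE_T(g,s)=d^S(s)^{-1}\cW(T,g,s)$, where $\cW$ is the same integral taken over $\Her(F_S)$.

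Replacing $g$ by $\bm(a)g$, with $a\in GL_n(E\otimes F_S)$, replaces $T$ by ${}^t\bar aTa$ in $\cW$, up to a nonvanishing holomorphic factor. So the continuation of $\cE$ continues $T'\mapsto\cW(T',g,s)$, as a meromorphic family of continuous functions on the orbit of $T$. This orbit is open in $\Her(F_S)$. For a test function $\beta$ on it,
$$
\int\beta(T')\cW(T',g,s)\,dT'=\int_{\Her(F_S)}\hat\beta(b)\,\cF_s(w\bn(b)g)\,db.
$$
The right side is holomorphic for $\operatorname{Re}s>-n/2$, since there $\cF_s(w\bn(b)g)$ is bounded in $b$. By Fourier inversion its value at $s_0$ is
$$
\int_{Y^n(F_S)}\beta(Q(y))\,\omega^\diamond(g)\Phi(y)\,dy=\int\beta(T')O(T',g)\,dT'.
$$
As $\beta$ is arbitrary and $O(T',g)$ is continuous in $T'$, we conclude that $\cW(T,g,s)$ is holomorphic at $s_0$, with value $O(T,g)$.

So on $\Omega$ the polar terms of $\cE$ at $s_0$ have no nonzero Fourier coefficient, and $2^{m-n}\cE(\cdot,s_0)$ has the same coefficients as $I$. This proves (2) on $\Omega$, and hence everywhere by density.
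\end{proof}

\subsection{A Computation at a Split Place}
Let $v$ be an unramified place that splits in $E$, and let $u$ be a place of $E$ above it. Put $k=F_v$, with ring of integers $\mathcal O$. Then $G_v=GL_n(k)$ and $H_v=GL_m(k)$. The representation $\omega_v$ acts on Schwartz functions on $M_{m\times n}(k)$ by
$$
\omega_v(g,h)\varphi(x)=\gamma_u(\det g)^m\gamma_u(\det h)^n|\det g|^{m/2}|\det h|^{n/2}\varphi({}^thxg).
$$
Part (1) of the next lemma is known in greater generality; see \cite{minguez,fsx,xue}.

\begin{lemma}\label{split}
\begin{enumerate}
\item The space of coinvariants $(\omega_v\otimes\tau_v)_{G_v}$ is zero or irreducible under $H_v$.
\item If $m=n+1$, assume that $1$ is not a Satake parameter of $\rho_u$. Then there is a finite sum $\Psi=\sum_j\varphi_{1,j}\otimes\bar\varphi_{2,j}$ such that $\delta(\Psi)$ is a $G^\diamond_v$-translate of a regular function and
$$
\sum_j\int_{G_v}\langle\omega_v(g)\varphi_{1,j},\varphi_{2,j}\rangle\M^\circ_\tau(g)\,dg\ne0.
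$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Absorb $\gamma_u^m$ into $\tau_v$, which becomes $\rho_u$, and filter the Schwartz space by the rank $j$ of $x$. For $j<n$, the graded piece is a normalized induction from $GL_j\times GL_{n-j}$, in which $GL_{n-j}$ acts by $|\det|^{(m-j)/2}$. Since $(m-j)/2\ge1/2$ and the exponents of $\rho_u$ are at most $7/64$ in absolute value, this piece has no coinvariants against $\rho_u$. So our space is a quotient of the contribution of rank $n$. Up to a unitary twist, that contribution is the representation of $GL_m(k)$ induced from $\rho_u^\vee$ and the trivial character of $GL_{m-n}$. This is a principal series whose exponents differ by less than $1$, so it is irreducible.

(2) View $\Psi$ as a function of $(x_1,x_2)\in M_{m\times2n}(k)$. In this model $G^\diamond_v=GL_{2n}(k)$ acts by right multiplication, twisted by a character. Write
$$
\Psi(x_1,x_2)=\int_{M_{n\times m}(k)}\Psi'(y,x_2)\psi(\tr yx_1)\,dy.
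$$
The map $(y,x)\mapsto yx$ is a submersion of the locus $\det(yx)\ne0$ onto $GL_n(k)$. So we can choose $\Psi'$, supported on this locus, whose push-forward is the characteristic function $\mathbf 1$ of $GL_n(\mathcal O)$.

The group $N'$ of maps $(x_1,x_2)\mapsto(x_1+x_2b,x_2)$ acts on $\Psi'$ through multiplication by $\psi(\tr yx_2b)$. Hence only nondegenerate characters of $N'$ occur in $\Psi$. Regularity is the same condition for $N_v$, and $N'$ is conjugate to $N_v$ in $GL_{2n}(k)$. Therefore $\delta(\Psi)$ is a translate of a regular function.

Finally, $\int\Psi(xg,x)\,dx=\hat{\mathbf 1}(g)$. So the sum in (2) is the Godement-Jacquet integral of $\hat{\mathbf 1}$ at $s_0+1/2$. By the local functional equation \cite{gj}, it equals
$$
\int_{GL_n(k)}\hat{\mathbf 1}(g)\M^\circ_{\rho_u}(g)|\det g|^{m/2}\,dg=\frac{L(1/2+s_0,\rho_u)}{L(1/2-s_0,\rho_u^\vee)}.
$$
The denominator is finite: for $s_0=0$ by the bound on exponents, and for $s_0=1/2$ by hypothesis.
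\end{proof}

\subsection{The Rallis Inner Product Formula}

\begin{theorem}\label{rallis}
Suppose that $\Theta(\bar\tau)$ is cuspidal, possibly zero. If $m=n+1$, assume \eqref{nopole}. Then
\begin{equation}\label{ripf0}
\langle\theta(f_1,\varphi_1),\theta(f_2,\varphi_2)\rangle=2^{m-n}\Lambda_\tau^S\int_{G_S}\langle\omega(g)\varphi_1,\varphi_2\rangle\langle\tau(g)f_1,f_2\rangle\,dg.
\end{equation}
In particular, for $h\in H_S$,
\begin{equation}\label{ripf}
\M_{\theta(f,\varphi)}(h)=2^{m-n}\Lambda_\tau^S\int_{G_S}\M_\varphi(g,h)\M_f(g)\,dg.
\end{equation}
\end{theorem}
\begin{proof}
Some split place $v\notin S$ satisfies the hypothesis of Lemma \ref{split}(2). For otherwise $m=n+1$, and $L^S(s,\rho)$ has the same factors at the split places as $\zeta^S_E(s)$ if $n=1$, or as $\zeta_E^S(s)L^S(s,\omega_\rho)$ if $n=2$, where $\omega_\rho$ is the central character. The products over the inert places converge absolutely near $s=1$. So $L^S(s,\rho)$ would have a pole there, contrary to \eqref{nopole}.

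Add $v$ to $S$; by \eqref{ripfv} this does not change the right side of \eqref{ripf0}. Fix the components of all four vectors away from $v$, and let those at $v$ vary. Both sides of \eqref{ripf0} are then $H_v$-invariant sesquilinear forms on $(\omega_v\otimes\tau_v)_{G_v}$. So is the local integral
$$
\int_{G_v}\langle\omega_v(g)\varphi_{1,v},\varphi_{2,v}\rangle\langle\tau_v(g)f_{1,v},f_{2,v}\rangle\,dg.
$$
By Lemma \ref{split}, both sides are multiples of this integral, and it is enough to compare them on the tensor $\Psi$, with $f_{1,v}$ and $f_{2,v}$ spherical.

For these data, Proposition \ref{sw}(1) and the rapid decay of $f_1$ and $f_2$ allow us to integrate over $[H]$ first. By \eqref{double} and Proposition \ref{sw}(2), the left side of \eqref{ripf0} becomes $2^{m-n}$ times the left side of \eqref{basic} at $s_0$. Now \eqref{basic} and \eqref{double} give \eqref{ripf0}. To get \eqref{ripf}, take $\varphi_1=\omega(h)\varphi$ and $\varphi_2=\varphi$.
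\end{proof}

\section{The Conjecture for $U(2)\times U(3)$}\label{final}

\subsection{The Setup}
Let $V$ be a hermitian plane, $L$ a hermitian line and $W$ a skew-hermitian plane over $E$. Let $\pi$ and $\sigma$ be irreducible cuspidal representations of $U(V)$ and $U(W)$. We assume only that neither is one-dimensional, which is automatic if they are tempered. Let $\mu=\omega_\sigma\omega_\pi^{-1}$ be the quotient of their central characters, regarded as a character of $U(L)$. We identify $U(L)$ with the center $Z$ of $U(W)$.

\begin{theorem}[Harris \cite{harris}]\label{main}
Suppose that the lift $\Pi=\Theta(\bar\sigma)$ to $U(V\oplus L)$ is nonzero and cuspidal, and that the lifts $\Theta(\bar\pi)$ and $\Theta(\bar\mu)$ to $U(W)$ are cuspidal, possibly zero. Let $\phi=\otimes\phi_v\in\Pi$ and $f=\otimes f_v\in\pi$. Then the integrals $\mathcal P_v(\phi_v,f_v)$ converge absolutely, almost all of them equal $1$, and
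$$
\Big|\int_{[U(V)]}\phi(g)f(g)\,dg\Big|^2=\frac{\Delta_3}{|S_\Pi|\,|S_\pi|}\cdot\frac{L(1/2,\Pi_E\times\pi_E)}{L(1,\Pi,\Ad)L(1,\pi,\Ad)}\prod_v\mathcal P_v(\phi_v,f_v).
$$
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
We prove \eqref{goalS} and \eqref{goalv}. By polarization and continuity we may take $\phi=\theta(f',\varphi)$, with $f'\in\sigma$ and $\varphi=\varphi_V\otimes\varphi_L\in\omega_{W,V}\otimes\omega_{W,L}$. Write $\theta_\pi=\theta(f,\varphi_V)$ and $\theta_\mu=\theta(\mu,\varphi_L)$. Let $\cT$ be the quantity \eqref{Tdef} for the parameters of $\sigma$, $\Theta(\bar\pi)$ and $\Theta(\bar\mu)$, with $\xi=\gamma$.

\emph{The global seesaw.} Cusp forms decay rapidly, so we may exchange the integrations:
\begin{equation}\label{seesaw}
\int_{[U(V)]}\phi f=\int_{[U(W)]}f'(h)\theta_\pi(h)\theta_{\varphi_L}(h,1)\,dh=\frac12\int_{[U(W)]}f'\theta_\pi\theta_\mu.
\end{equation}
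For the second equality, note that $f'\theta_\pi$ has central character $\mu$, and average over $[Z]$.

\emph{The local seesaw.} By Proposition \ref{conv}, the integral
$$
J=\int_{U(W)_S\times U(V)_S}\M_{\varphi_V}(h,g)\M_{\varphi_L}(h)\M_{f'}(h)\M_f(g)\,dh\,dg
$$
converges absolutely. Since $\Pi$ is nonzero and cuspidal, $\sigma$ satisfies \eqref{nopole}, and $\Lambda^S_\sigma$ is finite and nonzero. Integrating first over $h$ and applying \eqref{ripf}, we get
\begin{equation}\label{first}
\int_{U(V)_S}\M_\phi\M_f=2\Lambda_\sigma^S\,J,
\end{equation}
with absolute convergence on the left.

Suppose for now that $\mu_E\gamma^2\neq1$, which is \eqref{nopole} for $\mu$. As $\M_\mu=2\mu$, formula \eqref{ripf} gives
$$
\M_{\theta_\pi}(h)=\Lambda_\pi^S\int_{U(V)_S}\M_{\varphi_V}(h,g)\M_f(g)\,dg,\qquad
\M_{\theta_\mu}(h)=4\Lambda_\mu^S\int_{Z_S}\M_{\varphi_L}(zh)\mu(z)\,dz.
$$
So integrating first over $g$, and then over $Z_S$, we get
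\begin{equation}\label{second}
\int_{Z_S\backslash U(W)_S}\M_{f'}\M_{\theta_\pi}\M_{\theta_\mu}=4\Lambda_\pi^S\Lambda_\mu^S\,J.
\end{equation}

\emph{The constant.} Apply \eqref{ichU} to $f'$, $\theta_\pi$ and $\theta_\mu$. By \eqref{param} we have $r(\Theta(\bar\pi))=r(\pi)$. If one of the two lifts is zero, the formula holds trivially with this constant. Together with \eqref{seesaw}, \eqref{second} and \eqref{first}, it gives
$$
\Big|\int_{[U(V)]}\phi f\Big|^2=\frac{\cT^S\Lambda_\pi^S\Lambda_\mu^S}{4\,r(\sigma)r(\pi)}\,J=\frac{\cT^S\Lambda_\pi^S\Lambda_\mu^S}{8\,r(\sigma)r(\pi)\,\Lambda_\sigma^S}\int_{U(V)_S}\M_\phi\M_f.
$$
By Proposition \ref{Lid}, $\cT^S\Lambda^S_\pi\Lambda^S_\mu=\cL^S\Lambda^S_\sigma$. Also $r(\Pi)=r(\sigma)+1$, and $2r=2^r$ for $r=1,2$. Hence $8\,r(\sigma)r(\pi)=2^{r(\Pi)+r(\pi)}$, and \eqref{goalS} follows.

\emph{The case $\mu_E\gamma^2=1$.} Here $\mu^{-1}$ is the character of $U(L)$ that has a nonzero lift to the zero space. If $W$ were isotropic, the constant term of $\theta_\mu$ at the identity would be $2\varphi_L(0)$ in the Schr\"odinger model, and $\Theta(\bar\mu)$ would not be cuspidal. So $W$ is anisotropic, and it remains so at some place $v\in S$. By the conservation relation \cite{sz}, the first occurrences of $\mu_v^{-1}$ in the split tower and in the tower of $W_v$ have dimensions adding up to at least $4$. Thus $\mu_v^{-1}$ does not occur in $\omega_{W,L}$ at $v$. Hence $\theta_\mu=0$ and $\int_{Z_S}\M_{\varphi_L}(zh)\mu(z)\,dz=0$, so $J=0$. By \eqref{seesaw} and \eqref{first}, both sides of \eqref{goalS} vanish.

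\emph{The unramified integral.} For $v\notin S$, let $J_v$ be the analogue of $J$ at $v$, formed with spherical unit vectors. Evaluate it in the same two orders, using \eqref{ripfv} and the local part of Proposition \ref{tripleU}. This gives
$$
\Lambda_{\sigma,v}\int_{U(V)_v}\M^\circ_\Pi\M^\circ_\pi=J_v=\Lambda_{\pi,v}\Lambda_{\mu,v}\cT_v.
$$
By Proposition \ref{Lid}, this is \eqref{goalv}. \qed

\appendix
\section{Identities of $L$-functions}

The following identities, which also appear in \cite{harris}, are comparisons of Satake parameters. They hold for each unramified Euler factor, and hence for the partial $L$-functions.

\begin{proposition}\label{LGU}
In the notation of Section \ref{triple},
$$
L(s,\tau,\Ad)=L(s,\chi)L(s,\Sigma,\Ad),\qquad L(s,\Sigma_1\times\Sigma_2\times\Sigma_3)=L(s,\tau_{1,E}\times\tau_{2,E}\otimes\xi).
$$
\end{proposition}
\begin{proof}
For the first, split $\mathfrak{gl}_2$ into its center and $\mathfrak{sl}_2$. For the second, $\Sigma_3$ is induced from $\xi\eta_3^{-1}=\xi\eta_1\eta_2$, and $\tau_{i,E}=\Sigma_{i,E}\otimes\eta_i$.
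\end{proof}

\begin{proposition}\label{Lid}
In the notation of Section \ref{final}, $\cT\Lambda_\pi\Lambda_\mu=\cL\Lambda_\sigma$.
\end{proposition}
\begin{proof}
The adjoint representation of a sum of two parameters is the sum of their adjoint representations and of the representation induced from one off-diagonal block. A conjugate self-dual parameter has the same $L$-function as its dual. So \eqref{param} gives
\begin{align*}
L(s,\Theta(\bar\pi),\Ad)&=L(s,\pi,\Ad),\\
L(s,\Theta(\bar\mu),\Ad)&=L(s,\chi)^2L(s,\mu_E\gamma^2),\\
L(s,\Pi,\Ad)&=L(s,\chi)L(s,\sigma,\Ad)L(s,\sigma_E\otimes\gamma^3),\\
L(s,\Pi_E\times\pi_E)&=L(s,\sigma_E\times\pi_E^\vee\otimes\gamma)L(s,\pi_E\otimes\gamma^2).
\end{align*}
By definition,
$$
\Lambda_\mu=\frac{L(1,\mu_E\gamma^2)}{\zeta_F(2)},\qquad
\Lambda_\pi=\frac{L(1/2,\pi_E\otimes\gamma^2)}{L(1,\chi)\zeta_F(2)},\qquad
\Lambda_\sigma=\frac{L(1,\sigma_E\otimes\gamma^3)}{\zeta_F(2)L(3,\chi)}.
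$$
Both sides of the identity therefore equal $L(1/2,\Pi_E\times\pi_E)/\big(L(1,\sigma,\Ad)L(1,\pi,\Ad)\big)$.
\end{proof}

\end{document}
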